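# The Cremmer–Gervais boundary solution and the shift matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenhaber and Giaquinto showed that the Cremmer–Gervais solution of the modified classical Yang–Baxter equation degenerates to an explicit solution of the classical equation, the inverse of a Frobenius form on the first maximal parabolic subalgebra of $\mathfrak{sl}(n)$. We give a short proof of their whole theorem. Viewed as operators, both solutions are computed by writing a matrix as a commutator with the shift matrix, and every assertion follows from this by matrix multiplication. In a supplement, a similar description proves their conjecture for the other Frobenius maximal parabolic subalgebras.

## 0. Introduction

Let $\mathfrak g=\mathfrak{sl}(n)$, $n\ge2$, over a field of characteristic zero. For $w\in\mathfrak g\wedge\mathfrak g$ put
$$\langle w,w\rangle=[w_{12},w_{13}]+[w_{12},w_{23}]+[w_{13},w_{23}].$$
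One says that $w$ solves the *classical Yang–Baxter equation* (CYBE) if this vanishes, and the *modified* equation (MCYBE) if it is a non-zero invariant. A *boundary solution* is a solution of the CYBE lying in the Zariski closure, in $\mathbb P(\mathfrak g\wedge\mathfrak g)$, of the solutions of the MCYBE.

The main theorem of Gerstenhaber and Giaquinto [GG1, Theorem 5.9] concerns the Cremmer–Gervais solution $r$ of the MCYBE and an explicit tensor $b$. It says that a one-parameter subgroup carries $r$ to $r+tb$, so that $b$ is a boundary solution. It also identifies the carrier of $b$ with the maximal parabolic subalgebra $\mathfrak p_1$, and its inverse with a specified Frobenius form. The verification is left there as a computation.

Later work explains these assertions by separate methods. Endelman and Hodges [EH] realize $b$ as a divided difference operator on polynomials in two variables and obtain the degeneration, at the quantum level, by translating the variables. Johnson [J1] identifies $r$ and $b$ with elements of a rational Cherednik algebra, where the degeneration is a commutation relation for Dunkl operators. Those arguments do not treat the carrier or the inverse. Ogievetsky and Popov [OP] relate $b$ and its carrier to their "rime" solution by a change of basis, and Frobenius forms on parabolic subalgebras are inverted by means of graphs in [GG2].

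Here one observation does all the work. Let $S=e_{21}+e_{32}+\dots+e_{n,n-1}$. Every traceless matrix has the form $Sp-pS+u$, where $p$ and $u$ have zero first column and $u$ is supported in the first row. Modulo scalar matrices, the operators attached to $r$ and $b$ are
$$Sp-pS+u\ \longmapsto\ Sp+pS+u\qquad\text{and}\qquad Sp-pS+u\ \longmapsto\ p.$$
This is Lemma 2.4, proved by subtracting two sums along a diagonal. The second formula displays the carrier and the inverse of $b$, and the degeneration follows from one commutator with $S$. Even the MCYBE for $r$ comes out in a few lines. The proof occupies Sections 1–3 and quotes no other result.

The idea of describing a solution of the MCYBE by the pairs $(a,a')$ for which its operator sends $a-a'$ to $a+a'$ is due to Belavin and Drinfel'd [BD] and Semenov-Tian-Shansky [STS]. Operators which sum along diagonals appear as Rota–Baxter operators in [OP]. The commutator we use is the rank one relation familiar from Calogero–Moser systems [KKS]. What we add is the simultaneous parametrization of $r$ and $b$ by $(p,u)$, and the resulting proof.

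Section 4 is not needed for the main theorem. It proves [GG1, Conjecture 5.7], on the maximal parabolic subalgebras $\mathfrak p_s$ with $s$ prime to $n$. Johnson [J2] proved this for $n\equiv\pm1 \pmod s$ and for $(s,n)=(5,12)$; we know of no earlier proof in general.

## 1. The Yang–Baxter equations in operator form

Write $(\xi,\eta)=\operatorname{tr}\xi\eta$, and let $a^\circ=a-\frac1n(\operatorname{tr}a)I$ be the traceless part of a matrix $a$. As in [GG1], $a\wedge c=\frac12(a\otimes c-c\otimes a)$. To $w=\sum a_\nu\wedge c_\nu$ attach the operator
$$\widehat w(\xi)=\sum_\nu\big((c_\nu,\xi)\,a_\nu-(a_\nu,\xi)\,c_\nu\big).\tag{1.1}$$
This identifies $\mathfrak g\wedge\mathfrak g$ with the skew operators on $\mathfrak g$. Since the trace form is invariant, the operator of $[y,w]$ is $\xi\mapsto[y,\widehat w\xi]-\widehat w[y,\xi]$.

The *carrier* of $w$ is the image of $\widehat w$. The *inverse* of $w$ is the non-degenerate skew form on the carrier given by
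$$w^{-1}(\widehat w\xi,q)=(\xi,q).\tag{1.2}$$
Thus the inverse of $a\wedge c$ takes the value $1$ on $(a,c)$. Other conventions for the inverse differ from this one by a constant factor.

Pairing the three terms of $4\langle w,w\rangle$ with $\zeta\otimes\xi\otimes\eta$ gives $(\zeta,[\widehat w\xi,\widehat w\eta])$ and its two cyclic permutations. By invariance and skewness their sum is
$$\big(\zeta,\ [\widehat w\xi,\widehat w\eta]-\widehat w([\widehat w\xi,\eta]+[\xi,\widehat w\eta])\big).$$
Hence $w$ solves the MCYBE if, for all $\xi,\eta\in\mathfrak g$,
$$[\widehat w\xi,\widehat w\eta]+[\xi,\eta]=\widehat w\big([\widehat w\xi,\eta]+[\xi,\widehat w\eta]\big).\tag{1.3}$$

## 2. The Cremmer–Gervais solution and the shift matrix

Set $d_j=(e_{11}+\dots+e_{jj})^\circ$. The two tensors of [GG1] are
$$r=\sum_{i<j}e_{ij}\wedge e_{ji}+\frac1n\sum_{i<j}(n+2(i-j))\,e_{ii}\wedge e_{jj}+2\sum_{i<j}\sum_{m=1}^{j-i-1}e_{i,j-m}\wedge e_{j,i+m},\tag{2.1}$$
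$$b=\sum_{j=1}^{n-1}d_j\wedge e_{j,j+1}+\sum_{i<j}\sum_{m=1}^{j-i-1}e_{i,j-m+1}\wedge e_{j,i+m}.\tag{2.2}$$
Put $R=\widehat r$ and $B=\widehat b$.

Let $\mathfrak m$ be the left ideal of matrices with zero first column, and let $\mathfrak n\subset\mathfrak m$ be the span of $e_{12},\dots,e_{1n}$. The parabolic subalgebra $\mathfrak p_1$ consists of the traceless matrices whose first column vanishes below the diagonal. We have
$$\mathfrak m\,e_{11}=0,\qquad \mathfrak m\mathfrak n=0,\qquad e_{11}\mathfrak m=\mathfrak n,\qquad \mathfrak n\mathfrak m\subset\mathfrak n,\qquad \mathfrak m^\circ=\mathfrak p_1,\qquad(\mathfrak n,\mathfrak p_1)=0.\tag{2.3}$$

**Lemma 2.4.** *Every $\xi\in\mathfrak g$ can be written as $\xi=[S,p]+u$ with $p\in\mathfrak m$ and $u\in\mathfrak n$. For any such expression,*
$$R\xi=(Sp+pS+u)^\circ,\qquad B\xi=p^\circ.$$

*Proof.* Agree that a matrix unit with an index outside $1,\dots,n$ is zero. The space of pairs $(p,u)$ has a basis indexed by $0\le i\le n$ and $1\le j\le n-1$: take $(e_{i,j+1},0)$ for $i\ge1$, and $(0,e_{1,j+1})$ for $i=0$. In every case
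$$p=e_{i,j+1},\qquad Sp+u=e_{i+1,j+1},\qquad pS=e_{ij},\qquad \xi=e_{i+1,j+1}-e_{ij}.$$
These $\xi$ include the differences of neighbouring units on every diagonal. They also include one unit on each diagonal other than the main one, from $i=0$ or $i=n$. So they span $\mathfrak g$, and it remains to check that
$$R(e_{i+1,j+1}-e_{ij})=(e_{i+1,j+1}+e_{ij})^\circ,\qquad B(e_{i+1,j+1}-e_{ij})=e_{i,j+1}^\circ.\tag{2.5}$$

Setting $k=i$ and $l=j-m$ turns the last sums of (2.1) and (2.2) into
$$2\sum_{k<l,\ m\ge1}e_{kl}\wedge e_{l+m,k+m}\qquad\text{and}\qquad\sum_{k<l,\ m\ge1}e_{k,l+1}\wedge e_{l+m,k+m}.$$
Since $e_{ij}$ pairs only with $e_{ji}$, we read off from (1.1):
$$\begin{aligned}
i<j:&\quad Re_{ij}=e_{ij}+2\sum_{m\ge1}e_{i-m,j-m},&\qquad Be_{ij}&=\sum_{m\ge1}e_{i-m,j+1-m},\\
i>j:&\quad Re_{ij}=-e_{ij}-2\sum_{m\ge1}e_{i+m,j+m},&\qquad Be_{ij}&=-\sum_{m\ge0}e_{i+m,j+1+m}^\circ.
\end{aligned}$$
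For $i=j+1$ the last formula says $Be_{j+1,j}=d_j$. The formulas also hold for $i=0$ and $i=n+1$, where both sides vanish. Subtracting the formula for $(i,j)$ from that for $(i+1,j+1)$ gives (2.5) when $i\ne j$.

On the main diagonal, (1.1) gives
$$Re_{jj}=\sum_k\Big(\operatorname{sgn}(j-k)+\frac{2(k-j)}n\Big)e_{kk}.$$
This has trace zero, which confirms that $r\in\mathfrak g\wedge\mathfrak g$, and
$$R(e_{j+1,j+1}-e_{jj})=e_{j+1,j+1}+e_{jj}-\tfrac2nI.$$
Finally $(d_k,e_{j+1,j+1}-e_{jj})=-\delta_{kj}$, so $B(e_{j+1,j+1}-e_{jj})=e_{j,j+1}$. ∎

In [GG1] the fact that $r$ solves the MCYBE is taken from the Belavin–Drinfel'd classification. The lemma gives it directly.

**Corollary 2.6.** *The tensor $r$ solves the MCYBE.*

*Proof.* The space $L$ of pairs $(Sp+u,\,pS)$ is closed under componentwise multiplication, since by (2.3)
$$(Sp+u)(Sq+v)=S(pSq)+uSq,\qquad (pS)(qS)=(pSq)S.$$
The lemma says that $R(a-a')=(a+a')^\circ$ for $(a,a')\in L$, and that the differences $a-a'$ fill $\mathfrak g$. For $\xi=a-a'$ and $\eta=c-c'$ of this form,
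$$[R\xi,\eta]+[\xi,R\eta]=2([a,c]-[a',c']),\qquad [R\xi,R\eta]+[\xi,\eta]=2([a,c]+[a',c']).$$
As $([a,c],[a',c'])\in L$, the operator $R$ sends the first expression to the second. This is (1.3). ∎

## 3. The boundary solution

**Theorem 3.1** ([GG1, Theorem 5.9]). *Let $x=\frac12\sum_{j=1}^{n-1}(n-j)e_{j,j+1}$.*

1. *We have $[x,r]=-b$ and $[x,[x,r]]=0$. Hence $\exp(-tx)\cdot r=r+tb$, and $b$ is a boundary solution of the CYBE, lying in the closure of the $SL(n)$-orbit of $r$.*
2. *The carrier of $b$ is $\mathfrak p_1$.*
3. *If $f=e_{12}^*+e_{23}^*+\dots+e_{n-1,n}^*$, then $b^{-1}(p,q)=f([p,q])$ for all $p,q\in\mathfrak p_1$. In particular this form is non-degenerate.*

The statement in [GG1] prints $[x,r]=b$. The sign above is the correct one for the adjoint action, and it agrees with the relation $[2x,r]=-2b$ recorded there after the theorem.

*Proof.* Throughout, $\xi=[S,p]+u$ as in Lemma 2.4.

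(1) The matrix $E=2x$ lies in $\mathfrak m$. Both $ES$ and $SE$ are diagonal, with entries $(n-1,\dots,1,0)$ and $(0,n-1,\dots,1)$, so
$$[E,S]=ne_{11}-I.\tag{3.2}$$
Put $p'=[E,p]$ and $u'=[E,u]+ne_{11}p$. By (2.3), $p'\in\mathfrak m$ and $u'\in\mathfrak n$. Since $pe_{11}=0$, the Leibniz rule gives
$$[E,Sp+u]=Sp'+u'-p,\qquad [E,pS]=p'S-p.$$
The difference of these equations is $[E,\xi]=[S,p']+u'$. Applying the lemma to this and comparing with their sum, we get
$$[E,R\xi]-R[E,\xi]=-2p^\circ=-2B\xi,\qquad [E,B\xi]-B[E,\xi]=p'-p'=0.$$
Thus $[x,r]=-b$ and $[x,b]=0$, whence $\exp(-tx)\cdot r=r+tb$.

Since $\langle r,r\rangle$ is invariant, $\langle r+tb,r+tb\rangle$ does not depend on $t$. Its coefficient of $t^2$ is $\langle b,b\rangle$, which therefore vanishes. Likewise, a homogeneous polynomial vanishing at every $r+tb$ vanishes at $b$. So $b$ lies in the closure of the orbit of $r$.

(2) By the lemma, the image of $B$ is $\mathfrak m^\circ=\mathfrak p_1$.

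(3) We have $f=(S,\,\cdot\,)$. For $q\in\mathfrak p_1$, using $(u,q)=0$,
$$f([B\xi,q])=(S,[p,q])=([S,p],q)=(\xi,q).$$
By (1.2) this is the assertion. ∎

## 4. The other maximal parabolic subalgebras

In this section the field is $\mathbb C$, and $s$ is prime to $n$ with $0<s<n$. Let $\mathfrak p_s\subset\mathfrak g$ be the algebra of block upper triangular matrices with diagonal blocks of sizes $s$ and $n-s$. Its nilradical, now denoted $\mathfrak n$, is spanned by the $e_{kl}$ with $k\le s<l$, and equals $\mathfrak p_s^\perp$.

Call $f\in\mathfrak p_s^*$ *Frobenius* if the form $f([\,\cdot\,,\cdot\,])$ is non-degenerate, and let $b_f$ be the tensor with carrier $\mathfrak p_s$ having this form as its inverse. Such functionals exist by a theorem of Elashvili [E]. Every solution of the CYBE with carrier $\mathfrak p_s$ is some $b_f$, because its inverse is a 2-cocycle and $H^2(\mathfrak p_s)=0$; see [GG1, §3 and Theorem 5.5].

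We recall the generalized Cremmer–Gervais solution $r_s$. Number the simple roots $1,\dots,n-1$, and put $T(j)=j+s \bmod n$ for $j\ne n-s$. Extend $T$ additively to the positive roots not involving $n-s$. Its image consists of the positive roots not involving $s$. If the positive root $\pi$ has root vector $x_\pi=e_{kl}$, write $x_{-\pi}=e_{lk}$ and $h_\pi=e_{kk}-e_{ll}$. Let $\mathfrak h$ be the diagonal subalgebra of $\mathfrak g$. Then, omitting undefined terms,
$$r_s=\beta+\sum_{\pi>0}x_\pi\wedge\Big(x_{-\pi}+2\sum_{m\ge1}x_{-T^m\pi}\Big),$$
where $\beta\in\mathfrak h\wedge\mathfrak h$ is the unique element with $\widehat\beta(h_{T\pi}-h_\pi)=h_{T\pi}+h_\pi$ for all simple $\pi\neq n-s$. By [BD], $r_s$ solves the MCYBE. For $s=1$ it is the tensor (2.1).

Let $\mathfrak k=\{(a,a')\in\mathfrak p_s\times\mathfrak p_s: a-a'\in\mathfrak n\}$, so that $\dim\mathfrak k=\dim\mathfrak g$. Let $c$ be the permutation matrix for which $\tau(a)=cac^{-1}$ sends $e_{kl}$ to $e_{k-s,l-s}$, with indices now read modulo $n$. The following is the standard Cayley transform description of $r_s$.

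**Lemma 4.1.** *For $(a,a')\in\mathfrak k$ we have $\widehat r_s(a-\tau a')=a+\tau a'$.*

*Proof.* For positive roots $\rho$ and $\pi$, (1.1) gives
$$\widehat r_sx_\rho=x_\rho+2\sum_{m\ge1}x_{T^{-m}\rho},\qquad \widehat r_sx_{-\pi}=-x_{-\pi}-2\sum_{m\ge1}x_{-T^m\pi}.$$
If $\rho=T\pi$, then $\tau x_{\pm\rho}=x_{\pm\pi}$, and subtraction proves the claim for the pairs $(x_{\pm\rho},x_{\pm\rho})$.

If $x_\rho\in\mathfrak n$, then $\rho$ is not in the image of $T$, and $\tau x_\rho=x_{-\pi}$ with $\pi$ not in its domain. This proves the claim for $(x_\rho,0)$ and $(0,x_\rho)$.

On $\mathfrak h$ the map $\tau$ is orthogonal, and it fixes no non-zero vector because $s$ is prime to $n$. So $(1+\tau)(1-\tau)^{-1}$ is a skew operator on $\mathfrak h$. It satisfies the condition defining $\widehat\beta$, since $\tau h_{T\pi}=h_\pi$. This proves the claim for $(h,h)$ with $h\in\mathfrak h$. The pairs considered span $\mathfrak k$. ∎

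**Theorem 4.2.** *For every Frobenius functional $f$ on $\mathfrak p_s$, the tensor $b_f$ is a boundary solution lying in the closure of the $SL(n)$-orbit of $r_s$.*

*Proof.* Let $G=PGL(n)$, let $P\subset G$ be the parabolic subgroup with Lie algebra $\mathfrak p_s$, and let $N$ be its unipotent radical. The group $K=\{(h,h')\in P\times P:hN=h'N\}$ has Lie algebra $\mathfrak k$, and it acts on $G$ by $g\mapsto hgh'^{-1}$.

Call $g$ *regular* if $(a,a')\mapsto a-ga'g^{-1}$ is a bijection $\mathfrak k\to\mathfrak g$. In that case define an operator on $\mathfrak g$ by
$$R_g(a-ga'g^{-1})=a+ga'g^{-1}.$$
The bijection is the differential of the orbit map, so a regular element has an open orbit. As $G$ is irreducible, all regular elements lie in one orbit.

By Lemma 4.1, $a=\tau a'$ forces $a=a'=0$. So $c$ is regular, and $R_c=\widehat r_s$. Any regular $g$ is therefore $hch'^{-1}$ for some $(h,h')\in K$. Since $\operatorname{Ad}(h,h')$ preserves $\mathfrak k$, we get $R_g=\operatorname{Ad}h\circ R_c\circ\operatorname{Ad}h^{-1}$. Thus $R_g$ is the operator of $h\cdot r_s$.

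Now write $f=(F,\,\cdot\,)$ with $F\in\mathfrak g$. For small $t$ put $g_t=I-tF$ and define
$$\phi_t:\mathfrak p_s\oplus\mathfrak n\to\mathfrak g,\qquad \phi_t(a,u)=[F,a]\,g_t^{-1}+u.$$
For $a,q\in\mathfrak p_s$ we have $f([a,q])=(\phi_0(a,u),q)$. Hence $\phi_0$ is bijective, and $\widehat b_f\,\phi_0(a,u)=a$ by (1.2). Moreover
$$(a+tu)-g_tag_t^{-1}=t\,\phi_t(a,u).$$
For small $t\ne0$ it follows that $g_t$ is regular and
$$tR_{g_t}\,\phi_t(a,u)=a+tu+g_tag_t^{-1}.$$
The right side tends to $2a$ as $t\to0$, so $tR_{g_t}\to2\widehat b_f$.

Thus $2b_f=\lim tw_t$ with each $w_t$ in the orbit of $r_s$. Finally $\langle tw_t,tw_t\rangle=t^2\langle r_s,r_s\rangle\to0$, so $b_f$ solves the CYBE. ∎

## 5. Closing remarks

Lemma 2.4 explains why the degeneration in Theorem 3.1 is linear in $t$. Replacing $S$ by $S+\frac t2I$ leaves $[S,p]$ unchanged and adds $tp$ to $Sp+pS$, so it replaces $r$ by $r+tb$. By (3.2), conjugation by $\exp(-tx)$ makes exactly this replacement outside the first row. This accounts for the coefficients of $x$.

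The space $\mathfrak k$ of Section 4 is a Lagrangian subalgebra of $\mathfrak g\oplus\mathfrak g$, and the use of orbits to compare such subalgebras is in the spirit of Evens and Lu [EL]. With a spectral parameter, the two families of solutions have counterparts arising from vector bundles on nodal and cuspidal cubics [BGS], [BH], which makes a degeneration of one to the other natural. Our proof of Theorem 4.2 does not exhibit the conjugating elements, so it does not decide the more precise Conjecture 6.1 of [GG1].

## References

[BD] A. A. Belavin and V. G. Drinfel'd, *Triangle equations and simple Lie algebras*, Soviet Sci. Rev. Sect. C 4 (1984), 93–165.

[BGS] I. Burban, L. Galinat and A. Stolin, *Simple vector bundles on a nodal Weierstrass cubic and quasi-trigonometric solutions of CYBE*, arXiv:1704.07202.

[BH] I. Burban and T. Henrich, *Vector bundles on plane cubic curves and the classical Yang–Baxter equation*, arXiv:1202.5738.

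[E] A. G. Elashvili, *Frobenius Lie algebras*, Funktsional. Anal. i Prilozhen. 16 (1982), 94–95.

[EH] R. Endelman and T. J. Hodges, *Generalized Jordanian R-matrices of Cremmer–Gervais type*, arXiv:math/0003066.

[EL] S. Evens and J.-H. Lu, *On the variety of Lagrangian subalgebras, II*, Ann. Sci. École Norm. Sup. 39 (2006), 347–379.

[GG1] M. Gerstenhaber and A. Giaquinto, *Boundary solutions of the classical Yang–Baxter equation*, Lett. Math. Phys. 40 (1997), 337–353; arXiv:q-alg/9609014.

[GG2] M. Gerstenhaber and A. Giaquinto, *Graphs, Frobenius functionals, and the classical Yang–Baxter equation*, arXiv:0808.2423.

[J1] G. Johnson, *Cremmer–Gervais r-matrices and the Cherednik algebras of type $GL_2$*, arXiv:0910.5505.

[J2] G. Johnson, *Subprime solutions of the classical Yang–Baxter equation*, arXiv:1712.07258.

[KKS] D. Kazhdan, B. Kostant and S. Sternberg, *Hamiltonian group actions and dynamical systems of Calogero type*, Comm. Pure Appl. Math. 31 (1978), 481–507.

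[OP] O. Ogievetsky and T. Popov, *R-matrices in rime*, arXiv:0704.1947.

[STS] M. A. Semenov-Tian-Shansky, *What is a classical r-matrix?*, Funct. Anal. Appl. 17 (1983), 259–272.
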